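\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\BMW}{\mathrm{BMW}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Flat Connections and BMW Type Algebras for Pseudo Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We attach a BMW type algebra to every finite pseudo reflection group $G$. It is a quotient of the group algebra of the braid group by relations in parabolic subgroups of rank at most two. We prove that it is a finitely generated module over an explicit localization of a Laurent polynomial ring. We also prove that the monodromy of Chen's flat connection identifies it with a deformation of the Brauer type algebra $B_G(\Upsilon)$, for every $\Upsilon$. This answers Chen's deformation question for all finite $G$. As consequences, the algebra is generically semisimple, and the generalized Lawrence--Krammer representations of all complex braid groups have matrices with Laurent polynomial entries.
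\end{abstract}

\tableofcontents

\section{Introduction}

The Brauer algebra \cite{Br} deforms to the BMW algebra of Birman--Wenzl \cite{BW} and Murakami \cite{Mu}. Marin \cite{Ma1} described this deformation as the monodromy of a flat connection, in the same way that Hecke algebras arise from reflection groups \cite{BMR}. BMW algebras were later found for the groups $G(m,1,n)$ by H\"aring-Oldenburg \cite{Ha}, and for simply laced Coxeter groups by Cohen, Gijsbers and Wales \cite{CGW}.

Chen \cite{Ch1} defined a Brauer type algebra $B_G(\Upsilon)$, with a flat connection, for every finite pseudo reflection group $G$. He proved that it is cellular and generically semisimple in the dihedral and $H_3$ cases. In the simply laced case he proved, under a restriction on the loop parameter, that the monodromy factors through the algebra of \cite{CGW}. He asked whether $B_G(\Upsilon)$ is always generically semisimple, cellular and of constant dimension, and how its connection deforms it.

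The undeformed algebra is now well understood. After work of Marin \cite{Ma3}, Andreou \cite{An} proved generic semisimplicity and found the simple modules and the dimension for all $G$. They use one loop parameter and omit relation $(3)$ below. Exact semisimplicity criteria for Brauer algebras of Coxeter type are given in \cite{LL}; for BMW algebras of Coxeter type see \cite{SB}.

The deformation problem has remained open. Chen \cite{Ch2,Ch3} proposed BMW algebras for Coxeter groups, determined them in the dihedral case, and conjectured that they come from the connection. N\'eaime \cite{Ne} proposed algebras for $G(e,e,n)$. Marin \cite[\S1.3]{Ma3} predicted that every $G$ has a BMW algebra which is a module of finite type over its ring of definition. We construct such an algebra $\BMW_G$. It has the following properties.

\begin{itemize}
\item Its relations are uniform in $G$, and for simply laced $G$ it is the algebra of \cite{CGW} (Definition \ref{def:bmw}, Remark \ref{rem:cgw}).
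\item It is a module of finite type over its ring of definition (Theorem \ref{thm:finite}).
\item It is a flat deformation of $B_G(\Upsilon)$, also when $B_G(\Upsilon)$ is not semisimple (Section \ref{sec:def}).
\item It is generically semisimple, and the generalized Lawrence--Krammer representations factor through it (Section \ref{sec:def}).
\end{itemize}

We fix some notation. Let $G\subset U(V)$ be a finite pseudo reflection group, $R$ its set of pseudo reflections, and $\A$ its set of reflection hyperplanes. Write $G_X$ for the pointwise stabilizer of $X\subset V$; these are the parabolic subgroups. For $H\in\A$, let $N(H)$ be the setwise stabilizer, $n_H=|G_H|$ and $\zeta_H=e^{2\pi i/n_H}$. Let $s_H\in G_H$ have eigenvalue $\zeta_H$, and let $\alpha_H$ be a linear form of norm one with kernel $H$. Put
\[
R(H,K)=\{s\in R: sK=H\},\qquad M_G=V\setminus\bigcup_{H\in\A}H,\qquad A_G=\pi_1(M_G/G).
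\]
An \emph{edge} is an intersection $H\cap K$ of two distinct hyperplanes. It is \emph{crossing} if no third hyperplane contains it. We then write $H\pitchfork K$ and call $H$ and $K$ transverse. Let $\Upsilon=\{\mu_s,m_H\}$ be a $G$-invariant family of complex numbers.

\begin{defi}[Chen \cite{Ch1}]\label{def:br}
The algebra $B_G(\Upsilon)$ is generated by the group $G$ and elements $e_H$, $H\in\A$, subject to:
\begin{itemize}
\item[$(1)$] $we_H=e_{wH}w$, $\ s_He_H=e_H$, $\ e_H^2=m_He_H$;
\item[$(2)$] $e_He_K=e_Ke_H$ if $H\pitchfork K$;
\item[$(3)$] $we_H=e_H$ if $w\in N(H)\cap G_L$ for a noncrossing edge $L\subset H$;
\item[$(4)$] $e_He_K=\sum_{s\in R(H,K)}\mu_s\,s\,e_K$ if $H\cap K$ is a noncrossing edge.
\end{itemize}
\end{defi}

By \cite[Theorem 5.1, Proposition 5.1]{Ch1}, this algebra is finite dimensional, and the connection $d-\kappa\Omega$ is flat and $G$-invariant, where
\[
\Omega=\sum_{H}t_H\,d\log\alpha_H,\qquad t_H=\sum_{s\in R\cap G_H}\mu_ss-e_H .
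\]
Let $\rho$ be its monodromy representation of $A_G$. The eigenvalues of a braid reflection will be among the following functions of $\Upsilon$, evaluated at $\kappa\Upsilon$:
\[
u_{H,j}=\zeta_H^{\,j}e^{2\pi ik_{H,j}/n_H}\quad(0\le j<n_H),\qquad l_H=e^{2\pi i(k_{H,0}-m_H)/n_H},
\]
where $k_{H,j}=\sum_{a=1}^{n_H-1}\mu_{s_H^a}\zeta_H^{-aj}$. Put $P_H(t)=\prod_j(t-u_{H,j})$.

Let $\Lambda$ be the $\C$-algebra generated by the functions $e^{\pm2\pi ik_{H,j}/|G|}$ and $e^{\pm2\pi im_H/|G|}$. It is a Laurent polynomial ring. If $n_H=2$, then $u_{H,0}=q_H$ and $u_{H,1}=-q_H^{-1}$, where $q_H=e^{\pi i\mu_{s_H}}$. Let $\Lambda'$ be obtained from $\Lambda$ by inverting these $q_H-q_H^{-1}$, as one does for the classical BMW algebra. The algebra $\BMW_G$ is a quotient of $\Lambda'A_G$.

Chen assumes that all $\mu_s$ are nonzero. When we specialize, we need this only for the hyperplanes with $n_H=2$. Such an $\Upsilon$ gives a homomorphism $\Lambda'\to\C((\kappa))$, $\phi\mapsto\phi(\kappa\Upsilon)$.

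\begin{thm}\label{thm:main}
Let $G$ be any finite pseudo reflection group.
\begin{itemize}
\item[$(1)$] $\BMW_G$ is a finitely generated $\Lambda'$-module.
\item[$(2)$] For every $\Upsilon$ as above, $\rho$ induces an isomorphism
\[
\BMW_G\otimes_{\Lambda'}\C((\kappa))\ \cong\ B_G(\Upsilon)\otimes\C((\kappa)).
\]
The $\C[[\kappa]]$-subalgebra generated by $A_G$ and the elements $\kappa^{-1}P_H(\sigma)$, for $\sigma$ a distinguished braid reflection around $H$, is free. Its reduction modulo $\kappa$ is $B_G(\Upsilon)$.
\item[$(3)$] For all $\kappa\in\C$ outside a discrete set, $\rho$ is an isomorphism from the specialization of $\BMW_G$ at $\kappa\Upsilon$ onto $B_G(\Upsilon)$.
\item[$(4)$] Over the fraction field of $\Lambda$, the algebra $\BMW_G$ is semisimple. After extension of scalars, its simple modules are the monodromy representations of the simple modules of a generic $B_G(\Upsilon)$.
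\end{itemize}
\end{thm}

Taking the rank two coefficients from the Lawrence--Krammer representation is an idea of Chen \cite{Ch2}. In Section \ref{sec:lk} we show, by Katz's rigidity argument \cite{Ka}, that these coefficients are Laurent polynomials for all $G$.

The main difficulty is finiteness, since a general complex braid group has no Coxeter length function. In Section \ref{sec:paths} we use the Riemannian length of paths instead. The argument is a form of Birkhoff's curve shortening, together with the second variation idea of Frankel \cite{Fr}. Sections \ref{sec:finite} and \ref{sec:three} then argue by induction on the rank. The classification of reflection groups enters only through Lemma \ref{lem:rank3}, and no computer calculation is used. We do not prove that $\BMW_G$ is free over $\Lambda'$.

\section{Preliminaries}

\subsection{Pseudo reflection groups}

We use four standard facts.
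\begin{itemize}
\item Parabolic subgroups are generated by pseudo reflections (Steinberg).
\item Transverse hyperplanes have orthogonal normal lines, and an edge $L$ is noncrossing exactly when $G_L$ is irreducible on $L^\perp$.
\item For $H\ne K$ we have $R(H,K)\subset G_{H\cap K}$ \cite[Lemma 5.4]{Ch1}. Hence there are natural maps $B_{G_X}(\Upsilon)\to B_G(\Upsilon)$.
\item In a finite group generated by pseudo reflections, every pseudo reflection is conjugate to a power of a generator \cite{Co}.
\end{itemize}

\begin{lem}\label{lem:rank3}
Let $G$ be irreducible and different from $G_{25}$, $G_{26}$, $G_{32}$.
\begin{itemize}
\item[$(1)$] An irreducible parabolic subgroup of rank three having a crossing edge is of type $A_3$, $H_3$, or $G(m,p,3)$ with $p<m$. Its crossing edges form one orbit. In types $A_3$ and $H_3$, each hyperplane is transverse to at most two others.
\item[$(2)$] If $H\pitchfork K$, then $G_H$ and $G_K$ lie in such a subgroup.
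\end{itemize}
\end{lem}

\begin{proof}
Part $(1)$ is read from the Shephard--Todd list and the tables of \cite[Appendix C]{OT}. The groups $G(m,m,3)$ with $m\geq3$, $G_{24}$ and $G_{27}$ have no crossing edge. The groups $G_{25}$ and $G_{26}$ are parabolic only in the three excluded groups.

For $(2)$, join two hyperplanes when their normals are not orthogonal. This graph is connected. If $J_0,J_1,J_2,J_3$ were consecutive on a shortest path, then $s_{J_1}J_2$ would be joined to both $J_0$ and $J_3$, which is impossible. So some $J$ is joined to both $H$ and $K$, and we take $G_{H\cap K\cap J}$.
\end{proof}

\subsection{The braid groupoid}

Remove all edges from $V$ and take the real oriented blow-up along the hyperplanes. The result is a manifold $\widehat M$ with interior $M_G$, on which $G$ acts freely. Its boundary components are
\[
\partial_H=H^\circ\times\{\text{unit vectors of }H^\perp\},
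\]
where $H^\circ$ is $H$ minus its edges.

Let $\Pi$ be the fundamental groupoid of $\widehat M/G$. A morphism $x\to y$ is represented by a path from $x$ to some $gy$, and morphisms are composed from right to left. We join each point to the base point by a fixed path in $\widehat M$. Each morphism then becomes an element of $A_G$, with image $g^{-1}$ in $G$.

A \emph{boundary path} is a morphism represented by a path in the boundary. For $p\in\partial_H$, let $\sigma_p$ be the boundary loop that turns the normal vector through $2\pi/n_H$. These are the distinguished braid reflections. Put $P_p=P_H(\sigma_p)$. Then $\beta P_p=P_{p'}\beta$ for every boundary path $\beta:p\to p'$.

For $c\in V$, let $D_c$ be a ball around $c$ that meets only hyperplanes through $c$. A morphism is \emph{local at $c$} if it is represented by a path over $D_c$ with $g\in G_c$. The local morphisms are the images of those of the group $G_c$. If $G_c=G_L$ for an edge $L$, we say \emph{local at $L$}; different choices of $c$ give conjugate groupoids. At a crossing edge, local loops commute.

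Let $L\subset H$ be an edge. The local boundary loops at $p\in\partial_H$ are the loops $\beta_{a,b}$ that turn the line $H^\perp$ through $2\pi a$ and the line $H\cap L^\perp$ through $2\pi b$. Here $\mathrm{diag}(e^{2\pi ia},e^{2\pi ib})\in G_L$. Thus $\sigma_p=\beta_{1/n_H,0}$, and $\beta_{1,1}$ is the full twist of $G_L$. Put
\[
\eta_{H,L}=\sum_{s\in (R\cap G_L\cap N(H))\setminus G_H}\mu_s,\qquad
\chi(\beta_{a,b})=e^{2\pi i\,(a(k_{H,0}-m_H)+b\,\eta_{H,L})}.
\]
The form $\eta_{H,L}$ equals $k_{H',0}$ if $G_L$ has a hyperplane $H'$ orthogonal to $H$, and is zero otherwise. So $\chi(\beta_{a,b})$ is a unit of $\Lambda$.

\subsection{Local form of the connection}

Write $B=B_G(\Upsilon)$, and let $\kappa$ be a formal variable. The next lemma is standard; compare \cite[Theorem 2.9]{Ma2}.

\begin{lem}\label{lem:local}
Let $\Omega_c=\sum_{H\ni c}t_H\,d\log\alpha_H$. On loops local at $c$, the representation $\rho$ is conjugate, by an element of $1+\kappa B[[\kappa]]$, to the monodromy of $d-\kappa\Omega_c$.
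\end{lem}

\begin{proof}
Let $\xi$ be the Euler vector field centred at $c$, and let $T_c=\sum_{H\ni c}t_H$. The function $\Omega(\xi)$ is holomorphic on $D_c$, with value $T_c$ at $c$. So the equations
\[
\xi F=\kappa\,(\Omega(\xi)F-FT_c),\qquad F(c)=1
\]
can be solved order by order in $\kappa$. The solution is unique, hence $G_c$-equivariant. In the gauge $F$, the connection form $\Omega'$ satisfies $\Omega'(\xi)=\kappa T_c$. Flatness then gives $(j-\kappa\operatorname{ad}T_c)\Omega'_j=0$ for its homogeneous component of degree $j\ge0$. Hence $\Omega'=\Omega'_0=\kappa\Omega_c$.
\end{proof}

Put $h=-2\pi i\kappa$. At a point of $H^\circ$, the local model of $\sigma_p$ is $s_H^{-1}\exp(2\pi i\kappa t_H/n_H)$. It multiplies $e_H$ by $l_H$. It differs from an element annihilated by $P_H$ by a multiple $(h/n_H+\cdots)e_H$ of $e_H$. Since $P_H'(1)=n_H$ at $\kappa=0$, we get
\begin{equation}\label{eq:P}
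\rho(P_p)=h\,\theta\,Fe_HF^{-1},\qquad \theta\in1+\kappa\C[[\kappa]],\quad F\in1+\kappa B[[\kappa]].
\end{equation}

\section{Generalized Lawrence--Krammer Representations and the Algebra $\BMW_G$}\label{sec:lk}

Let $\mathcal C$ be an orbit of hyperplanes, and let $U$ be the permutation module with basis $v_K$, $K\in\mathcal C$. It is a $B_G(\Upsilon)$-module \cite[Theorem 5.2]{Ch1}, with
\[
e_Kv_K=m_Kv_K,\qquad e_Hv_K=\Big(\sum_{s\in R(H,K)}\mu_s\Big)v_H\quad(H\ne K).
\]
Its monodromy $\Delta$ at $\kappa=1$ is the generalized Lawrence--Krammer representation of \cite{Ma2,Ch1}. The matrices of $\Delta$ are entire functions of $\Upsilon$, and rescaling $\kappa$ is the same as rescaling $\Upsilon$. The element $\sum_Ht_H$ acts on $U$ by the scalar
\[
\lambda=\sum_{s\in R\cap N(K)}\mu_s-m_K .
\]

The representation $\Delta$ is irreducible outside a proper analytic set of parameters. Indeed, for $\mu=0$ and $m_K\notin\Z$ the connection is diagonal. Pure braids then separate the lines $\C v_K$, and $G$ permutes these lines transitively.

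\begin{prop}\label{prop:laurent}
If $G$ is irreducible of rank two, then $\tr\Delta(\gamma)\in\Lambda$ for all $\gamma\in A_G$.
\end{prop}

\begin{proof}
By Gronwall's inequality the trace has exponential type. So it suffices to show that it is periodic under the lattice on which all $k_{H,j}$ and $m_H$ lie in $|G|\Z$. Let $\Upsilon,\Upsilon'$ differ by a lattice vector. We may take them general, so that $\Delta$ and $\Delta'$ are irreducible and, for each $H$, the numbers $k_{H,j}$ and $k_{H,0}-m_H$ are distinct modulo $\Z$.

The full twist acts on $\Delta$ and $\Delta'$ by the same scalar. Hence $\mathcal L=\mathcal Hom(\Delta,\Delta')$ is a $G$-equivariant local system on $\mathbb P(V)\setminus\A$. Let $\iota$ be the inclusion of this set in $\mathbb P(V)$. The Euler characteristic of $H^*(\mathbb P(V),\iota_*\mathcal L)^G$ depends only on the dimensions of the stabilizer invariants in the stalks. We compare these with the constant sheaf $\End U$, whose Euler characteristic is $2d$, where
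\[
d=\dim\End_GU=\dim U^{N(K)}\qquad(K\in\mathcal C).
\]

Away from $\A$ the dimensions agree, because $\lambda'-\lambda\in|G|\Z$. At a point $H\in\A$, the invariants are the maps commuting with the loops $\beta_{a,b}$. By nonresonance, these loops act up to conjugation by
\[
g^{-1}\exp 2\pi i\big((a-b)t_H+b\lambda\big),\qquad g=\mathrm{diag}(e^{2\pi ia},e^{2\pi ib})\in N(H).
\]
The eigenspaces of $t_H$ are $N(H)$-modules whose isomorphism types do not depend on $\Upsilon$. So the two actions are isomorphic, and the invariants have the dimension of the commutant of $N(H)$ and $e_H$ in $\End U$.

For $H\notin\mathcal C$ we have $e_H=0$ on $U$, and the dimensions agree. For $H\in\mathcal C$, the operator $e_H/m_H$ is an $N(H)$-equivariant projection onto $\C v_H$. The dimension therefore drops by $d^2-1-(d-1)^2=2d-2$.

So the Euler characteristic is $2$, and $H^0$ or $H^2$ is nonzero. The first is $\mathrm{Hom}_{A_G}(\Delta,\Delta')$, and the second is dual to $\mathrm{Hom}_{A_G}(\Delta',\Delta)$. Hence $\Delta\cong\Delta'$.
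\end{proof}

Let $L\subset H$ be a noncrossing edge of any $G$, and let $\gamma$ be a loop of the groupoid of $G_L$ at $p\in\partial_H$. Define
\[
f(\gamma)=\tr\Delta(P_p\gamma)\in\Lambda,
\]
where $\Delta$ is the representation attached to $G_L$ and the $G_L$-orbit of $H$.

\begin{defi}\label{def:bmw}
The algebra $\BMW_G$ is the quotient of $\Lambda'A_G$ by the relations
\begin{itemize}
\item[$(W1)$] $\sigma_pP_p=l_HP_p$ for $p\in\partial_H$,
\end{itemize}
and by the following relations, local at each noncrossing edge $L$:
\begin{itemize}
\item[$(W2)$] $\beta P_p=\chi(\beta)P_p$ for boundary loops $\beta$ at $p$;
\item[$(W3)$] $P_p\gamma P_p=f(\gamma)P_p$ for loops $\gamma$ at $p$;
\item[$(W4)$] $P_{p'}\gamma P_p=0$ for $\gamma:p\to p'$, if the hyperplanes of $p$ and $p'$ are not conjugate under $G_L$.
\end{itemize}
\end{defi}

We need two values of $f$. They agree with the formulas proposed in \cite{Ch3}.

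\begin{lem}\label{lem:dih}
Let $G_L$ be of type $I_2(2n+1)$, with $n=1$ or $2$. Let $\sigma,\tau$ be the standard generators for a chamber, and put $b=(\sigma\tau)^n$ and $z=q-q^{-1}$. Then $b$ is a boundary path from the wall of $\sigma$ to the wall of $\tau$, and $P_\tau P_\sigma=-lz\,bP_\sigma$ in $\BMW_G$.
\end{lem}

\begin{proof}
The half twist $b\sigma$ is the rotation $x\mapsto e^{\pi it}x$, $0\le t\le1$, so $b$ is a boundary path. By $(W3)$ we have $P_\tau P_\sigma=c\,bP_\sigma$ with $c=f(b^{-1})$.

We compute $c$ in $\Delta$. Let $a_0$ span the image of $P_\sigma$, and put $a_1=\tau a_0$, $a_2=\sigma a_1$, and so on up to $a_{2n}=ba_0$. These vectors deform the $v_K$, so they are generically a basis. The image of $P_\tau$ is spanned by $a_{2n}$, and $P_\tau a_0=ca_{2n}$. We have
\[
\sigma^2=z\sigma+1+P_\sigma,\qquad \sigma^{-1}=\sigma-z-l^{-1}P_\sigma,
\]
and likewise for $\tau$. The full twist acts by $l^2$, which gives $(\tau\sigma)^na_{2n}=a_0$.

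For $n=1$, compare the coefficients of $a_2$ in $\sigma a_2=\tau^{-1}a_0$. For $n=2$, compare those of $a_3$ in $\tau\sigma a_4=\sigma^{-1}\tau^{-1}a_0$. Both comparisons give $z=-c/l$.
\end{proof}

\begin{rem}\label{rem:cgw}
In type $A_2$, put $e=-P_\sigma/(lz)$. Our relations give $\sigma-\sigma^{-1}=z(1-e)$, $\sigma e=le$ and $e\tau^{\pm1}e=l^{\mp1}e$, which are the classical relations. Conversely, in the three strand BMW algebra $\tau\sigma^2\tau e=e$, and each $exe$ is a multiple of $e$. The multiple can be read off in $\Delta$. So for simply laced $G$ we recover the algebra of \cite{CGW}, with $l$ replaced by $l^{-1}$ and scalars extended to $\Lambda'$.
\end{rem}

\begin{prop}\label{prop:factor}
The monodromy $\rho$ satisfies $(W1)$--$(W4)$, evaluated at $\kappa\Upsilon$.
\end{prop}

\begin{proof}
Relation $(W1)$ holds in the local model at a point of $H^\circ$. For the others, Lemma \ref{lem:local} lets us assume that $G=G_L$.

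By Definition \ref{def:br}, the map $v_{wH}\mapsto we_H$ is a well defined module homomorphism $U\to Be_H$, where $U$ belongs to the orbit of $H$. Hence
\[
e_Hxe_H=\tr_U(e_Hx)\,e_H\quad(x\in B),\qquad e_KBe_H=0\quad\text{if $K$ is not conjugate to $H$}.
\]
Together with \eqref{eq:P}, this gives $(W3)$ and $(W4)$.

The same homomorphism shows that the full twist $\exp(2\pi i\kappa\sum_Kt_K)$ acts on $Fe_HB[[\kappa]]$ by $\chi(\beta_{1,1})$. A power of a boundary loop $\beta$ is a product of powers of $\sigma_p$ and $\beta_{1,1}$. So $\chi(\beta)^{-1}\rho(\beta)$ acts on $Fe_HB[[\kappa]]$ with finite order. By relation $(3)$ it acts as the identity modulo $\kappa$. Therefore it is the identity, which is $(W2)$.
\end{proof}

\section{Straight Paths}\label{sec:paths}

In this section $\kk$ is any commutative ring. For each orbit of hyperplanes, $P_H\in\kk[t]$ is any monic polynomial of degree $n_H$ with invertible constant term. We work in the linearized groupoid $\kk\Pi$ and impose no relations.

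Both propositions below are proved by induction on the rank. Projecting along $V^G$, we may assume that $V^G=0$. In rank at least two we then work on the unit sphere $S$, with spherical distance $d$ and spherical length. Segments project to shortest arcs. For $c\in S$, we take $D_c$ to be a small convex spherical ball. The group $G_c$ has smaller rank, so the induction hypothesis applies to morphisms local at $c$.

Call a pair $(x,y)$ in $M_G$ \emph{general} if no segment $[x,gy]$, $g\in G$, meets a hyperplane. For fixed $x$ this is an open dense condition on $y$.

\begin{prop}\label{prop:seg}
If $(x,y)$ is general, then every morphism $x\to y$ is a linear combination of the $|G|$ segments $[x,gy]$ and of elements $\gamma''P_p\gamma'$.
\end{prop}

\begin{proof}
In rank one, the segments differ by $n_H$ consecutive powers of $\sigma$, and the claim is division by $P_H$. Assume that the rank is at least two. Call a path from $x$ to $Gy$ \emph{bad} if it is not in the stated span. Let $\ell_0$ be the infimum of the lengths of bad paths.

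\emph{Step 1: replacing a piece.} Suppose that $\ell_0<\pi$. A \emph{minimizer} is a uniform limit $\gamma$ of bad paths $\gamma_j$ whose lengths tend to $\ell_0$. Minimizers exist by the Arzel\`a--Ascoli theorem.

Let $s\le t\le s'$ and $c=\gamma(t)$, and suppose that $\gamma([s,s'])\subset D_c$. Put $a=\gamma(s)$ and $b=\gamma(s')$. We claim that for some $g\in G_c$ we obtain a new minimizer by replacing this piece with the arc $[a,gb]$ and applying $g$ to the rest of $\gamma$. Moreover,
\begin{equation}\label{eq:straight}
d(a,gb)=d(a,c)+d(c,b).
\end{equation}

To see this, perturb $\gamma_j$ so that $(\gamma_j(s),\gamma_j(s'))$ is general, and apply the induction hypothesis to the piece between these points. The terms containing $P_p$ lie in the span. So one of the paths obtained by substituting an arc is bad. Pass to a subsequence on which $g$ is constant. Since $g$ fixes $c$, the left side of \eqref{eq:straight} is at most the right side. The right side is at most the lower limit of the lengths of the removed pieces. Equality holds by the definition of $\ell_0$, and the claim follows.

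\emph{Step 2: straightening.} By Cousin's lemma, $\gamma$ can be cut into finitely many pieces as in Step 1. Replacing them in turn gives a polygonal minimizer of length $\ell_0$.

Now apply Step 1 to a short piece around a corner $c$. By \eqref{eq:straight}, the new arc passes through $c$. So this corner disappears and no new corner is created. We thus reach a minimizer that is a geodesic of length less than $\pi$, that is, one of the arcs $[x,gy]$. This arc misses the hyperplanes, so all nearby paths with the same ends are homotopic to it. They are not bad, a contradiction. Hence, for every general pair, no path of length less than $\pi$ is bad.

\emph{Step 3: long paths.} Any morphism is $[x,y]$ followed by a path from $y$ to $Gy$. Since $\dim S\ge3$, this path may be taken to avoid the finite set $-Gx$. Cut it at points $y_i$ with $(x,y_i)$ general, into pieces shorter than its distance from $-Gx$. An arc $[x,gy_i]$ followed by the $g$-translate of the next piece has length less than $\pi$. By Step 2 it lies in the span for $(x,y_{i+1})$. Induction on $i$ finishes the proof.
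\end{proof}

\begin{rem}
In particular, the Hecke algebra of $G$ is spanned by $|G|$ segments. This is the spanning statement in the freeness conjecture of \cite{BMR}, which was established case by case (see \cite{Et}). A uniform construction of bases is also announced in \cite{Cha}, and we claim no priority for this consequence.
\end{rem}

We next consider paths that start on the boundary. Call $x\in M_G$ \emph{general} if, for each $H$, the closed perpendicular from $x$ to $H$ meets no other hyperplane. This is an open dense condition. The perpendicular defines a morphism $\nu_H(x):x_H\to x$, with $x_H\in\partial_H$.

Let $\N$ be the smallest family of submodules $\N(p,p')\subset\kk\Pi(p,p')$, indexed by pairs of boundary points, such that:
\begin{itemize}
\item $\N$ contains the boundary paths, and the morphisms between boundary points that are local at an edge;
\item $\N$ is stable under composition with boundary paths on either side;
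\item if $a\in\N(p',p'')$ and $b\in\N(p,p')$, then $aP_{p'}b\in\N(p,p'')$.
\end{itemize}
Let $\N^+$ be spanned by the boundary paths and the elements $P_{p'}b$ with $b\in\N(p,p')$. Then $\N^+\N^+\subset\N^+$ and $\N\N^+\subset\N$.

\begin{prop}\label{prop:perp}
$(1)$ If $x$ is general, every morphism from a boundary point to $x$ lies in $\sum_H\nu_H(x)\N^+$. The same holds with all paths and products reversed.

$(2)$ Every morphism between boundary points lies in $\N$.
\end{prop}

\begin{proof}
In rank one, $\widehat M$ retracts onto its boundary and both claims are clear. In rank two, $(2)$ holds by definition. In rank at least two, let $r\le\pi/2$ be the largest number such that all paths between boundary points of length less than $r$ lie in $\N$. Sufficiently short paths are local at a point of $S$, so $r>0$ by induction.

\emph{Step 1.} Let $x$ be general and $\ell\le r$. We show that every path from the boundary to $Gx$ of length less than $\ell$ lies in
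\[
U_\ell(x)=\sum_{d(x,H)<\ell}\nu_H(x)\N^+ .
\]
The reversed statement has the same proof.

Call a path bad if it is not in $U_\ell(x)$. Suppose that the infimum $\ell_0$ of the lengths of bad paths is less than $\ell$. Note that $\ell_0>0$. Take a minimizer $\gamma=\lim\gamma_j$, with each $\gamma_j$ parametrized proportionally to length.

Choose a first piece $\gamma([0,s_1])$ inside $D_c$, where $c=\gamma(0)$. Apply $(1)$ for $G_c$ to the corresponding piece of $\gamma_j$, with $\gamma_j(s_1)$ perturbed to be general. Since $U_\ell(x)\N^+\subset U_\ell(x)$, we may replace this piece by the perpendicular from some $H\ni c$ and keep the path bad. The perpendicular has length at most $d(c,\gamma_j(s_1))$. So we get a minimizer that starts with a perpendicular to $H$. By minimality, this perpendicular has length $s_1\ell_0>0$.

We treat later pieces, and then corners, as in Proposition \ref{prop:seg}. We only have to check that the terms containing $P_p$ lie in $U_\ell(x)$. Push the two local paths of such a term radially towards the centre $c$ of the ball. Their lengths become at most $d(a,c)+o(1)$ and $d(c,b)+o(1)$. The whole term is then $\gamma''P_p\gamma'$, where the lengths of $\gamma'$ and $\gamma''$ add up to at most $\ell_0+o(1)$. The path $\gamma'$ joins two boundary points and is shorter than $r$, so $\gamma'\in\N$. Its length is bounded away from zero, so $\gamma''$ is shorter than $\ell_0$ and lies in $U_\ell(x)$. Hence the term lies in $U_\ell(x)$.

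We reach a minimizer that is a geodesic of length $\ell_0<\pi/2$, leaving $H$ perpendicularly and ending at some $gx$. It is the perpendicular from $gx$ to $H$, so it meets no other hyperplane. Every nearby path from the boundary to $gx$ is therefore homotopic to a boundary path followed by this perpendicular. Such a path is not bad, a contradiction.

\emph{Step 2: $r=\pi/2$.} Suppose that $r<\pi/2$. Then the rank is at least three. Now call a path between boundary points bad if it is not in $\N$. For $0<t<r$, call $y\in S$ \emph{$t$-critical} if there are bad paths $\gamma_j''\gamma_j'$ whose junction points tend to $y$, with the lengths of $\gamma'_j$ and $\gamma''_j$ tending to $t$ and $r-t$. By compactness, an $r/2$-critical point exists.

If $y$ is $t$-critical, then for every general $x$ close enough to $y$ there are $H,K$ such that
\begin{equation}\label{eq:crit}
d(y,H)=t,\qquad d(y,K)=r-t,\qquad \nu_K(x)^{-1}\nu_H(x)\ \text{is bad}.
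\end{equation}
Indeed, let $d(x,y)<\epsilon$. Insert into $\gamma_j''\gamma_j'$ a detour to $x$ and back. For small $\epsilon$ and large $j$, Step 1 applies to both halves. It gives a bad path $\nu_K(x)^{-1}\nu_H(x)$ with $d(x,H)<t+2\epsilon$ and $d(x,K)<r-t+2\epsilon$. The sum of these two distances is at least $r$. As $\A$ is finite, \eqref{eq:crit} follows when $\epsilon$ is small.

Take an $r/2$-critical point $y$, and a hyperplane $H$ that occurs in \eqref{eq:crit} for a sequence $x\to y$. Let $y_t$ be the unit speed geodesic that leaves $H$ perpendicularly and has $y_{r/2}=y$. Splitting the bad paths in \eqref{eq:crit} at another point shows that $y_t$ is $t$-critical for $0<t<r/2$.

For $J\in\A$, the function $\sin^2d(y_t,J)=|\alpha_J(y_t)|^2$ is a trigonometric polynomial in $t$. If it equals $\sin^2t$ for infinitely many $t\in(0,r/2)$, then it does so identically, and $J=y_{\pi/2}^\perp$. In the same way, equality with $\sin^2(r-t)$ forces $J=y_{r-\pi/2}^\perp$. So we can choose $t$ for which only one pair $H,K$ satisfies $d(y_t,H)=t$ and $d(y_t,K)=r-t$. By \eqref{eq:crit} and density,
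\[
d(x,H)+d(x,K)\ge r\quad\text{for all $x$ near $y_t$}.
\]
Since the rank is at least three, there is a nonzero $v\in H\cap K$ with $\mathrm{Re}\langle v,y_t\rangle\ge0$. At $x=(y_t+\epsilon v)/|y_t+\epsilon v|$, both distances are strictly smaller than at $y_t$. This is a contradiction.

\emph{Step 3: long paths.} The function $d(\cdot,H)$ equals $\pi/2$ only on the circle $S\cap H^\perp$, which has codimension at least two. A path from the boundary to $x$ can be deformed into a short initial piece followed by a path that avoids all these circles. Cut the latter at general points $x_i$ into very short pieces. Then $\nu_H(x_i)$ followed by the next piece has length less than $\pi/2$. So $(1)$ follows from Steps 1 and 2 by induction on $i$.

For $(2)$ we may assume that the rank is at least three. Move the end point of the given path off the circles by a boundary path. Apply $(1)$ at a general point $x$ of the path very near that end. Each $\nu_H(x)$ followed by the last piece has length less than $\pi/2$, so it lies in $\N$. Since $\N\N^+\subset\N$, the given path lies in $\N$.
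\end{proof}

\section{Finite Generation}\label{sec:finite}

Keep $\kk$ and $P_H$ as in Section \ref{sec:paths}, and fix $h\in\kk$. Let $\B$ be a $\kk$-algebra without $h$-torsion. Suppose that it is generated by a homomorphic image of $A_G$ and by elements $E_p$ with $hE_p=P_p$. Every commutation or conjugation relation among the $P_p$ then holds for the $E_p$. Call $\B$ \emph{admissible} for $G$ if the following conditions hold.
\begin{itemize}
\item[(a)] $\sigma_pE_p\in\kk^\times E_p$ and $E_p^2\in\kk E_p$.
\item[(b)] Locally at a noncrossing edge $L$, we have $\beta E_p\in\kk^\times E_p$ for boundary loops $\beta$, and $E_p\gamma E_p\in\kk E_p$ for loops $\gamma$. Also $E_{p'}\gamma E_p=0$ if the two hyperplanes are not conjugate under $G_L$.
\item[(c)] In the situation of Lemma \ref{lem:dih}, $E_\tau E_\sigma\in\kk^\times bE_\sigma$.
\end{itemize}
The algebra $\BMW_G$ is admissible, with $\kk=\Lambda'$ and $h=1$. So Theorem \ref{thm:main}$(1)$ is a special case of the following result.

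\begin{thm}\label{thm:finite}
Every admissible algebra is a finitely generated $\kk$-module.
\end{thm}

A \emph{stable family} is a family of $\kk$-submodules $\G_p\subset E_p\B$, indexed by boundary points, with two properties:
\begin{itemize}
\item $\beta\G_p=\G_{p'}$ for each boundary path $\beta:p\to p'$;
\item $E_{p'}\gamma\G_p\subset\G_{p'}$ for each $\gamma:p\to p'$ that is local at a crossing edge.
\end{itemize}

\begin{lem}\label{lem:stable}
Suppose that, for one point $p$ in each boundary component of $\widehat M/G$, there is a stable family of finitely generated modules with $E_p\in\G_p$. Then $\B$ is a finitely generated $\kk$-module.
\end{lem}

\begin{proof}
Multiplying a family on the right by the inverse of a boundary path, we get such a family for every $p$.

By (a), the inclusion $E_{p'}\gamma\G_p\subset\G_{p'}$ holds for boundary paths $\gamma$. It also holds for $\gamma$ local at a noncrossing edge. Indeed, by (b), $E_{p'}\gamma E_p$ is then zero or a multiple of $\beta E_p$ for a local boundary path $\beta$. The inclusion is preserved by the operations that generate $\N$. By Proposition \ref{prop:perp}$(2)$, it holds for every $\gamma:p\to p'$.

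By Proposition \ref{prop:seg}, $\B$ is spanned by $|G|$ segments and by words $\gamma_nE\cdots E\gamma_0$ containing at least one $E$. Fix a general base point $x$. Apply Proposition \ref{prop:perp}$(1)$ to $\gamma_n$, and its reversed form to $\gamma_0$. The word then lies in
\[
\sum_{H,K}\nu_H(x)\,\G^{K}_{x_H}\,\nu_K(x)^{-1},
\]
where $\G^K$ is the family containing $E_{x_K}$. This module is finitely generated.
\end{proof}

The next lemma deforms the computation in \cite[Lemma 7.1]{Ch1}.

\begin{lem}\label{lem:triangle}
Let $G$ be as in Lemma \ref{lem:rank3}. Let $\gamma:p\to p'$ be local at a crossing edge $H\cap K$, with $p\in\partial_H$ and $p'\in\partial_K$. Put $E'=\gamma^{-1}E_{p'}\gamma$, and let $G'$ be an irreducible parabolic subgroup of rank three containing $G_H$ and $G_K$.
\begin{itemize}
\item[$(1)$] If $G'=G(m,p,3)$ with $p<m$, then $E'E_p=0$.
\item[$(2)$] If $G'$ is of type $A_3$ or $H_3$, then $E_{p'}\gamma E_p\in\kk\,\beta E'E_p$ for some boundary path $\beta:p\to p'$.
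\end{itemize}
\end{lem}

\begin{proof}
Take a real chamber of $G'$. In case $(1)$, take the cone $0<z_1<z_2<z_3$. Number the walls so that $H_1\pitchfork H_3$ and $H_2\cap H_3$ has type $A_2$. Choose a boundary point $p_i$ on each open wall, and identify these points by paths through the chamber. Any two walls meet along an edge, so the local relations apply to each pair among $E_1,E_2,E_3$. In particular $E_1E_3=E_3E_1$. By (c), $E_2E_3=c_3b_3E_3$, with $c_3\in\kk^\times$ and $b_3:p_3\to p_2$ a boundary path.

In case $(1)$, the walls $z_1=0$ and $z_1=z_2$ are not conjugate in $G(m,p,2)$. So $E_2E_1=0$, and $c_3b_3E_3E_1=E_2E_1E_3=0$.

In case $(2)$, we also have $E_2E_1=c_1b_1E_1$ by (c). Computing $E_2E_1E_3$ in two ways gives $c_1b_1E_1E_3=c_3b_3E_1E_3$. This is the assertion for the chamber paths between $p_1$ and $p_3$, with $\beta=(b_3^{-1}b_1)^{\pm1}$.

The crossing edges of $G'$ form one orbit, and the generic part of an edge is connected. So $\gamma$ differs from one of these chamber paths by boundary paths at its two ends. This does not affect the assertions.
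\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use induction on the rank. Rank at most one is clear. If $G=G_1\times G_2$ is reducible, then $\B$ is generated by two commuting admissible algebras of smaller rank, and we are done. The groups $G_{25}$, $G_{26}$, $G_{32}$ are treated in Section \ref{sec:three}. Let $G$ be any other irreducible group, and fix $p\in\partial_H$.

Let $\mathcal D$ be the algebra of operators on $E_p\B$ generated by left multiplication by two kinds of elements:
\begin{itemize}
\item the boundary loops at $p$;
\item the elements $E'$ of Lemma \ref{lem:triangle}, transported to $p$ along boundary paths. These commute with $E_p$.
\end{itemize}
Put $\G_{p'}=\beta\mathcal DE_p$ if there is a boundary path $\beta:p\to p'$, and $\G_{p'}=0$ otherwise. By Lemmas \ref{lem:rank3} and \ref{lem:triangle}, this family is stable. By Lemma \ref{lem:stable}, it remains to show that $\mathcal D$ is a finitely generated module.

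Let $G^H$ be generated by the groups $G_K$ with $K\pitchfork H$. It acts faithfully on $H$, has smaller rank than $G$, and is normal in $N(H)$. It permutes the $K\pitchfork H$, so its reflection hyperplanes are exactly the $K\cap H$, with stabilizers $G_K$. Thus $H^\circ$ is obtained from $M_{G^H}$ by removing the noncrossing edges $L\subset H$.

The group $G^H$ fixes $H^\perp$ pointwise. Keeping the normal vector constant, we let $\pi_1(H^\circ/G^H)$ act on $E_p\B$. By (b), the meridians of the edges in a $G^H$-orbit $O$ of noncrossing edges act by one scalar $\chi_O\in\kk^\times$.

Consider the product of linear equations of the edges in $O$. It is a semi-invariant of $G^H$ that does not vanish identically on any reflection hyperplane, so it is invariant. Its winding number is a homomorphism $w_O:\pi_1(H^\circ/G^H)\to\Z$. Twist the action by $\prod_O\chi_O^{-w_O}$. All meridians of the removed edges now act trivially, so the action factors through $A_{G^H}$. The twist does not change the braid reflections. Let $\B'\subset\mathcal D$ be generated by $A_{G^H}$ and the operators $E'$.

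We claim that $\B'$ is admissible for $G^H$. It has no $h$-torsion, and (a) is inherited from $\B$. Let $Z\subset H$ be a noncrossing edge of $G^H$. Then $G_Z$ has rank three, and $H$ is transverse to at least three of its hyperplanes. By Lemma \ref{lem:rank3} there are two possibilities.
\begin{itemize}
\item $G_Z=G_H\times G_L$ for a noncrossing edge $L$ of $G$. Near a generic point of $Z$ the arrangement is a product, and the twist is trivial on local loops. So (b) and (c) at $Z$ follow from (b) and (c) at $L$.
\item $G_Z$ is an imprimitive group as in Lemma \ref{lem:triangle}$(1)$. Then all operators $E'$ near $Z$ are zero, and (b) and (c) hold trivially.
\end{itemize}
This proves the claim, and $\B'$ is a finitely generated module by induction.

Finally, the boundary loops at $p$ form the group $\pi_1(\partial_H/N(H))$. It contains $\langle\sigma_p\rangle\times\pi_1(H^\circ/G^H)$ as a normal subgroup of finite index, and it permutes the $E'$ by conjugation. So it normalizes $\B'$, and $\mathcal D$ is a finite sum of translates of $\B'$.
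\end{proof}

\section{Cases of $G_{25}$, $G_{26}$ and $G_{32}$}\label{sec:three}

By Orlik and Solomon \cite{OS}, the orbit spaces and discriminants of $G_{25}$, $G_{26}$, $G_{32}$ are isomorphic to those of the Coxeter groups $A_3$, $B_3$, $A_4$ respectively. The discriminant determines the boundary paths and the local morphisms, and its nodes correspond to the crossing edges. So we may compute with standard Artin generators $\sigma_i$, and with boundary points $p_i$ on the walls of a chamber. In each case there is one orbit of crossing edges. We exhibit the families required by Lemma \ref{lem:stable}.

\medskip\noindent{\bf The group $G_{26}$.}
Use the $B_3$ chamber $0<z_1<z_2<z_3$, with generators $\sigma_0,\sigma_1,\sigma_2$ for the walls $z_1=0$, $z_1=z_2$, $z_2=z_3$. Let $\B_i$ be generated by $\sigma_i^{\pm1}$ and $E_i$. It is a finitely generated module, and $E_i\B_i\subset\kk E_i$.

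The boundary loops at $p_0$ are generated by $\sigma_0$, $\sigma_1\sigma_0\sigma_1$ and $\sigma_2$. The first two act on $E_0\B$ by scalars.

For $H=\{z_2=z_3\}$, the quotient $H^\circ/N(H)$ is the complement of three lines through the origin of $\C^2$. Two of the lines come from noncrossing edges, and the third has meridian $\sigma_0$. So the boundary loops at $p_2$ act on $E_2\B$ through scalars and powers of $\sigma_0$.

Hence $\G_{p_0}=\B_2E_0$ and $\G_{p_2}=\B_0E_2$ extend along boundary paths. This family is stable, because $E_2\G_{p_0}$ and $E_0\G_{p_2}$ lie in $\kk E_0E_2$.

\medskip\noindent{\bf The groups $G_{25}$ and $G_{32}$.}
Here $A_G$ is the braid group on four or five strands. Let $\B^+$ be generated by the $\sigma_i^{\pm1}$ and $E_i$ with $i\ge3$. It is a finitely generated module by induction, and it commutes with $E_1$. By (a) and (b), $E_3\B^+E_3\subset\kk E_3$.

The boundary loops at $p_1$ are the braids in which the first two strands form a cable. They are generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and the $\sigma_i$ with $i\ge3$. So they act on $E_1\B$ through $\B^+$.

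The braid $\omega=\sigma_2\sigma_3\sigma_1\sigma_2=\sigma_2\sigma_1\sigma_3\sigma_2$ is a boundary path both from $p_1$ to $p_3$ and from $p_3$ to $p_1$. Thus it interchanges $E_1$ and $E_3$ by conjugation, and $\omega^2$ is a boundary loop at $p_1$. Put
\[
\G_{p_1}=\B^+E_1+\B^+\omega E_1E_3\B^+ ,
\]
and extend along boundary paths. Stability amounts to $\omega E_3\G_{p_1}\subset\G_{p_1}$. This is clear for the first summand. For the second,
\[
\omega E_3\B^+\omega E_1E_3\B^+=\omega E_3\B^+E_3E_1\omega\B^+\subset\omega^2E_1E_3\B^+\subset\B^+E_1 .
\]
This completes the proof of Theorem \ref{thm:finite}.

\section{Deformation and Semisimplicity}\label{sec:def}

\begin{proof}[Proof of Theorem \ref{thm:main}$(2)$ and $(3)$]
Let $h=-2\pi i\kappa$. Let $\B$ be the $\C[[\kappa]]$-subalgebra of $\BMW_G\otimes\C((\kappa))$ generated by $A_G$ and the $E_p=P_p/h$. Modulo $\kappa$ we have
\[
P_H(l_H)/h\equiv m_H,\qquad f(\gamma)/h\equiv\tr_U(e_Hw),\qquad -lz/h\equiv\mu_{s_H}\ne0 .
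\]
In the second congruence, which follows from \eqref{eq:P}, $w$ is the image of $\gamma$ in $G_L$. The third concerns the situation of Lemma \ref{lem:dih}. So $\B$ is admissible. By Theorem \ref{thm:finite} it is finitely generated. Being torsion free, it is free.

In $\B/\kappa\B$ we have $\sigma_p^{n_H}=1$. These elements normally generate the pure braid group, so $A_G$ maps to $\B/\kappa\B$ through $G$. Since $\partial_H$ is connected, the class $\bar e_H$ of $E_p$ depends only on $H$.

The $\bar e_H$ satisfy Definition \ref{def:br}. Relation $(1)$ follows from conjugation and $(W1)$, relation $(2)$ from commutativity at crossing edges, and relation $(3)$ from $(W2)$. For $(4)$, let $L=H\cap K$. If $H$ and $K$ are not conjugate under $G_L$, use $(W4)$. If $K=wH$ with $w\in G_L$, then $(W3)$ and $(3)$ give
\[
\bar e_H\bar e_K=\tr_U(e_Hw)\,w^{-1}\bar e_K=\sum_{s\in R(H,K)}\mu_s\,s\,\bar e_K .
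\]
We obtain a surjection $B_G(\Upsilon)\to\B/\kappa\B$.

By Proposition \ref{prop:factor} and \eqref{eq:P}, $\rho$ maps $\B$ into $B_G(\Upsilon)[[\kappa]]$. Its reduction modulo $\kappa$ is a left inverse of this surjection. So $\rho$ is a map between free modules of finite rank that is bijective modulo $\kappa$. It is therefore bijective, which proves $(2)$.

The monodromy is entire in $\kappa$. So $\rho$ is defined over the ring of entire functions with the $q_H-q_H^{-1}$ inverted. There it is a map of finitely presented modules, and by $(2)$ it becomes bijective over the fraction field. Hence it becomes bijective after inverting one nonzero entire function. This proves $(3)$.
\end{proof}

For part $(4)$ we need the semisimplicity of $B_G(\Upsilon)$ with independent $m_H$. For one generic loop parameter this follows from Andreou's theorem \cite{An}. We give an explicit sufficient condition, using a central element as in \cite{DWH}.

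Let $C$ be a set of pairwise transverse hyperplanes, possibly empty. Put $e_C=\prod_{H\in C}e_H$ and $m_C=\sum_{H\in C}m_H$. For each $K\notin C$ that is not transverse to all of $C$, choose $H(K)\in C$ not transverse to $K$. Let $\Sigma_C$ be the spectrum of
\[
\xi_C=\sum_{s\in R}\mu_ss-\sum_K\ \sum_{s\in R(K,H(K))}\mu_ss\ \in\C G .
\]
It does not depend on the $m_H$.

\begin{prop}\label{prop:ss}
Suppose that all $m_H$ are nonzero, and that $\Sigma_C-m_C$ and $\Sigma_{C'}-m_{C'}$ are disjoint whenever $|C|\ne|C'|$. Then $B_G(\Upsilon)$ is semisimple.
\end{prop}

\begin{proof}
The product $e_Ke_C$ equals $m_Ke_C$ if $K\in C$, and $e_{C\cup\{K\}}$ if $K$ is transverse to all of $C$. Otherwise it equals $\sum_{s\in R(K,H(K))}\mu_sse_C$. Similar rules hold on the right. So the span $I_j$ of the $we_C$ with $|C|\ge j$ is an ideal, and $I_0=B$.

By flatness, $T=\sum_Ht_H$ commutes with each $t_H$. It also commutes with $G$, so it is central. For $|C|=j$ we have $Te_C\equiv(\xi_C-m_C)e_C$ modulo $I_{j+1}$. Hence the spectra of $T$ on the layers $B_j=I_j/I_{j+1}$ are disjoint, and $B\cong\prod_jB_j$ as algebras.

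Let $|C|=|C'|=j$. Multiply $e_{C'}$ on the left by the $e_H$, $H\in C$, one at a time. Modulo $I_{j+1}$, each step either gives a scalar or applies pseudo reflections that move a member $H'$ of the current set to $H$. The normal of such a reflection lies in the span of the normals of $H$ and $H'$. So it preserves the members of $C$ already treated. Therefore, in $B_j$,
\[
e_Ce_{C'}\in\sum_{wC'=C}\C\,we_{C'} .
\]
It follows that $e_CB_je_{C'}=0$ unless $C$ and $C'$ are conjugate. It also follows that $e_CB_je_C$ is a quotient of the group algebra of the stabilizer of $C$, so it is semisimple. The $e_C$ are nonzero multiples of idempotents. Hence the radical $J$ of $B_j$ satisfies $e_CJe_{C'}=0$ for all $C,C'$. The $e_C$ generate $B_j$ as an ideal, so $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(4)$]
For fixed $\mu$, Proposition \ref{prop:ss} excludes only finitely many affine hyperplanes of values of $m$. So we can choose $\Upsilon$ such that $B_G(\Upsilon)$ is semisimple and the numbers $k_{H,j}$ $(j\ge1)$ and $m_H$, for $H\in\A/G$, are linearly independent over $\mathbb Q$. Then $\Lambda'\to\C((\kappa))$ is injective, and $(4)$ follows from $(2)$.
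\end{proof}

An algebraic construction of the generalized Lawrence--Krammer representations is asked for in \cite[\S1.4]{Ma3}. Our results provide a basis in which the matrices are Laurent polynomials.

\begin{cor}
For every $G$ and every orbit $\mathcal C$, the representation $\Delta$ is equivalent, over the field of meromorphic functions of $\Upsilon$, to a representation $A_G\to GL_{|\mathcal C|}(\Lambda)$.
\end{cor}

\begin{proof}
By \eqref{eq:P}, $\Delta(P_p)$ has rank one if $p$ lies over $\mathcal C$, and is zero otherwise. Fix $p\in\partial_H$ with $H\in\mathcal C$, and let $v$ span the image of $\Delta(P_p)$.

The group $\pi_1(\partial_H)$ is generated by $\sigma_p^{n_H}$ and the meridians of the edges $L\subset H$. These multiply $v$ by $e^{2\pi i(k_{H,0}-m_H)}$ and $e^{2\pi i\eta_{H,L}}$. This follows from $(W1)$ and $(W2)$, and at crossing edges from Lemma \ref{lem:local}. The $|G|$-th power of any boundary loop at $p$ lies in $\pi_1(\partial_H)$. So every such loop multiplies $v$ by a unit of $\Lambda$.

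For a boundary path $\beta:p\to p'$, put $\G_{p'}=\Lambda\beta v$. At other boundary points put $\G_{p'}=0$. Then $P_{p''}\gamma\G_{p'}\subset\G_{p''}$ for every $\gamma$ that is local at an edge. At noncrossing edges this follows from Proposition \ref{prop:factor}. At a crossing edge $J\cap K$ it holds because $e_Je_K=0$ on $U$.

By Proposition \ref{prop:perp}, the module $\sum_{K\in\mathcal C}\nu_K(x)\G_{x_K}$ is stable under $A_G$. It is nonzero and has $|\mathcal C|$ generators. Since $\Delta$ is generically irreducible, these generators form a basis.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:main} settles the deformation question of \cite{Ch1} and the finite type prediction of \cite{Ma3} for all finite pseudo reflection groups. By parts $(1)$ and $(4)$, $\BMW_G$ is free with semisimple fibres over a dense Zariski open subset of $\mathrm{Spec}\,\Lambda'$. We have not determined the largest such subset.

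It is natural to ask whether $\BMW_G$ is free over all of $\Lambda'$ when $G$ has no factor $G_{25}$ or $G_{32}$. For these two groups, Andreou \cite{An} found that the dimension of his Brauer algebra depends on $\mu$, so a further localization should be expected. We also leave open cellularity, and the comparison of Definition \ref{def:bmw} with the presentations of \cite{Ch3} and \cite{Ne} outside the simply laced case.

\end{document}
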